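\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\gcat}{gcat}
\DeclareMathOperator{\plgcat}{plgcat}
\DeclareMathOperator{\ch}{ch}

\title{NP-completeness of computing Lusternik--Schnirelmann category in fixed dimension}
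\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lusternik--Schnirelmann category $\cat(X)$ is the least number of open sets, each contractible in $X$, that cover $X$. For general complexes it is uncomputable because of the fundamental group. We determine its complexity for simply connected complexes of fixed dimension: for every $k\geq 7$ and $d\geq 6k-8$, it is NP-complete to decide whether such a complex of dimension at most $d$ satisfies $\cat(X)\leq k$. Moreover, for every $\varepsilon>0$ it is NP-hard, in a sufficiently large fixed dimension, to approximate the category within the factor $3/2-\varepsilon$, even for closed simply connected manifolds. The hardness results for complexes also hold for the geometric category and the PL geometric category. The reduction rests on an equivariant extension of the Hopf invariant one theorem. Membership in NP rests on showing that, in the lower central series tower of the Ganea fibration, all obstructions after the first one vanish rationally.
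\end{abstract}

\section{Introduction}

The Lusternik--Schnirelmann category (LS category) is one of the oldest numerical invariants of homotopy theory. It bounds from below the number of critical points of a function on a closed manifold~\cite{CLOT}, and it determines the topological complexity of motion planning up to a factor of two~\cite{Farber}. We use the convention in which a point has category $1$. Thus $\cat(X)\leq k$ means that $X$ is a union of $k$ open sets with nullhomotopic inclusions into $X$.

How hard is it to compute $\cat(X)$ for a finite simplicial complex $X$? In general it is impossible, because $\cat(X)=1$ means that $X$ is contractible, and this encodes undecidable questions about groups. One response is to study combinatorial upper bounds. The geometric category $\gcat(X)$ counts contractible subpolyhedra needed to cover $X$, and Borghini's PL geometric category $\plgcat(X)$ counts PL collapsible ones~\cite{Borghini}. We have
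\[
\cat(X)\leq\gcat(X)\leq\plgcat(X).
\]
Skotnica and Tancer~\cite{ST} proved that deciding $\plgcat(X)\leq 2$ is NP-hard for $2$-complexes. This hardness does not pass to the LS category. Their complexes are homotopy equivalent to wedges of spheres, and so all of them have LS category $2$.

Another response is to keep the invariant and to assume that $X$ is simply connected. This is the usual setting of computational homotopy theory. In it, homotopy groups and Postnikov systems are computable in polynomial time in each fixed dimension~\cite{CKMVWa}, and one might hope for the same for the LS category. Our main result gives the actual complexity.

\begin{theorem}\label{t:main}
Let $k\geq 7$ and $d\geq 6k-8$ be fixed. Given a simply connected simplicial complex $X$ of dimension at most $d$, it is NP-complete to decide whether $\cat(X)\leq k$.
\end{theorem}

Simple connectivity is a promise on the input; see Section~\ref{s:prelim}. We prove both halves of Theorem~\ref{t:main} in a stronger form. The hardness half has a gap, and it applies at once to every invariant between $\cat$ and $\plgcat$.

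\begin{theorem}\label{t:hard}
Let $k\geq 7$ be fixed. Given a simply connected simplicial complex $X$ of dimension at most $6k-8$, it is NP-hard to distinguish $\plgcat(X)\leq k$ from $\cat(X)>k$. If $k\geq 13$, then it is NP-hard to distinguish $\plgcat(X)\leq k$ from $\cat(X)\geq\lfloor 3k/2\rfloor-1$.
\end{theorem}

\begin{corollary}\label{c:manifolds}
For every $\varepsilon>0$ there is $d$ such that it is NP-hard to approximate the LS category of closed simply connected PL $d$-manifolds within the factor $3/2-\varepsilon$.
\end{corollary}

The other half needs no restriction on $k$ or $d$.

\begin{theorem}\label{t:np}
Let $d$ be fixed. Given an integer $k$ and a simply connected simplicial complex $X$ of dimension at most $d$, deciding whether $\cat(X)\leq k$ belongs to NP.
\end{theorem}

The closest earlier hardness results concern rational homotopy theory. Building on work of Lechuga and Murillo~\cite{LM}, Amann~\cite{Amann} showed that computing the rational LS category of an elliptic space is NP-hard. There the input is a Sullivan model and the dimension is unbounded, so these results do not apply to triangulated spaces of fixed dimension.

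On the algorithmic side, $\cat(X)\leq k$ holds if and only if the Ganea fibration over $X$ has a section. Such lifting problems are solvable in the stable range, in polynomial time for fixed dimension~\cite{CKV}. Beyond this range they are undecidable in general, even for simply connected spaces, because they encode Diophantine equations~\cite{CKMVWb}. Vok\v{r}\'inek~\cite{Vokrinek} and Manin~\cite{Manin} gave algorithms, without bounds on the running time, for extending maps into odd spheres and into rational H-spaces. The fibre of the Ganea fibration is typically not of this kind: rationally it is an infinite wedge of spheres. We show that the relevant obstructions are nevertheless torsion (Theorem~\ref{t:torsion}). This is related to the theorem of Hess~\cite{Hess} that a rational section exists as soon as its linearization exists. We need the stronger statement that \emph{every} partial section extends rationally, and our proof is different. The idea that torsion obstructions depend periodically on the earlier choices comes from~\cite{Vokrinek,Manin}.

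The main step towards Theorem~\ref{t:hard} is a statement about spheres. Let the circle $\T$ act on $S^{2p-1}\subseteq\C^p$ by scalar multiplication. For $p\leq q<2p$, an equivariant map $(S^{2p-1})^3\to S^{2q-1}$ has three integer \emph{degrees}, one for each variable, and their sum is $1$ (see Definition~\ref{d:degree}).

\begin{proposition}\label{p:hopf}
Let $p,q$ be positive integers such that
\begin{equation}\label{e:pq}
p\leq q<\tfrac32p\qquad\text{and}\qquad 2p-q>2+\log_2q .
\end{equation}
Then every equivariant map $(S^{2p-1})^3\to S^{2q-1}$ has exactly one odd degree.
\end{proposition}

For $p=q$ this follows from the Hopf invariant one theorem, and our proof extends the argument of Adams and Atiyah~\cite{AA}. The point is that the conclusion survives when the target is enlarged by almost one half. Proposition~\ref{p:hopf} turns a product of three spheres into a gadget for a clause of 1-in-3-satisfiability. Using powers of a template as gadgets, and decoding equivariant maps by their degrees, are ideas from promise constraint satisfaction~\cite{BBKO,KOWZ}. We pass from equivariant maps to the LS category by taking Thom spaces.

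We do not determine whether the problem is NP-hard for $2\leq k\leq 6$, nor whether the factor $3/2$ is optimal. We have not tried to minimize the dimension, which is $34$ for $k=7$.

\paragraph{Organization.} Proposition~\ref{p:hopf} is proved in Section~\ref{s:hopf}, Theorem~\ref{t:hard} and Corollary~\ref{c:manifolds} in Section~\ref{s:hard}, and Theorem~\ref{t:np} in Section~\ref{s:np}. The last section is independent of the two before it. Theorem~\ref{t:main} follows from Theorems~\ref{t:hard} and~\ref{t:np}.

\section{Preliminaries}\label{s:prelim}

\paragraph{LS category.} We refer to~\cite{CLOT} for the following facts. The category is a homotopy invariant, it does not increase when passing to a retract, and $\cat(X)\leq\dim X+1$ for a connected complex $X$. The \emph{Ganea fibration} $E_k\to X$ is the fibrewise join of $k$ copies of the path fibration. Its fibre is the join of $k$ copies of $\Omega X$, and it has a section if and only if $\cat(X)\leq k$. Up to homotopy, $E_k$ arises from $E_{k-1}$ by attaching a cone over the fibre of $E_{k-1}$. The \emph{fat wedge} in $X^k$ consists of the tuples with some coordinate at the base point. The homotopy pullback of its inclusion along the diagonal $X\to X^k$ is $E_k\to X$.

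\paragraph{Polyhedra and disc bundles.} We use standard PL topology~\cite{RS}. A polyhedron is \emph{PL collapsible} if it has a triangulation which collapses to a point. Every cone is PL collapsible. The simplicial group of orientation preserving PL homeomorphisms of $D^2$ is homotopy equivalent to that of $S^1$ by the Alexander trick, and hence to $\T$. Thus oriented PL $2$-disc bundles over a polyhedron, like principal $\T$-bundles, are classified by their Euler class in $H^2(\,\cdot\,;\Z)$.

\paragraph{K-theory.} For a finite pair whose integral cohomology is free and lies in even degrees, the Chern character $\ch$ embeds complex K-theory into rational cohomology. The Adams operation $\psi^\ell$ corresponds to multiplication by $\ell^i$ in degree $2i$, and $\psi^2u\equiv u^2 \pmod 2$. If $L$ is a line bundle with $c_1(L)=x$, then the sum of $n$ copies of $L$ has a K-theory Thom class whose Chern character is $\tau(x)^n$ times the ordinary Thom class, where $\tau(x)=(e^x-1)/x$. See~\cite{Atiyah}.

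\paragraph{Free groups.} We write $\Gamma_rN$ for the lower central series of a group $N$, with $\Gamma_1N=N$, and $I_N$ for the augmentation ideal of $\Q[N]$. An extension $1\to N\to\cG\to G\to 1$ gives an exact sequence of $G$-modules
\begin{equation}\label{e:crowell}
0\to N_{\rm ab}\otimes\Q\to (I_\cG)_N\to I_G\to 0,
\end{equation}
where the subscript $N$ denotes coinvariants and the first map is $n\mapsto n-1$.

Let $N$ be free and $W=N_{\rm ab}\otimes\Q$. We use the theory of Magnus and Witt~\cite{MKS,Reutenauer}. The module $I_N$ is free, and $I_N^r/I_N^{r+1}\cong W^{\otimes r}$. The map $n\mapsto n-1$ identifies $(\Gamma_rN/\Gamma_{r+1}N)\otimes\Q$ with the space of Lie elements in $W^{\otimes r}$. This space is the image of the \emph{Dynkin idempotent}, which is a rational combination of permutations of the factors. For $r\geq2$ it is annihilated by the sum of all permutations.

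The \emph{Malcev completion} of a nilpotent group is its universal map to a uniquely divisible nilpotent group. It is an exact functor which tensors abelian groups with $\Q$.

\paragraph{Simplicial groups.} See~\cite{GJ,Quillen} for details. A simplicial group is \emph{free} if it has a basis in every degree and the bases are closed under degeneracies. Free simplicial groups are cofibrant, and surjections are fibrations.

For a simplicial set $B$ with one vertex, the Kan loop group $GB$ is a free simplicial group modelling $\Omega B$. Its basis in degree $n$ is $B_{n+1}\setminus s_0B_n$, and faces and degeneracies send generators to words of length at most $2$. Suppose that $\dim B\leq d$. Then a homomorphism from $GB$ is the same as a homomorphism defined in degrees less than $d$, and it lifts through every surjection with $d$-connected kernel. We need the following theorem of Curtis.

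\begin{theorem}[\cite{Curtis}]\label{t:curtis}
If $G$ is a connected free simplicial group, then $\Gamma_rG$ is $\lceil\log_2r\rceil$-connected.
\end{theorem}

For a simplicial group $G$, let $\cD(G)$ be the derived category of local systems of rational chain complexes on its classifying space, with shift $\Sigma$. The homotopy category of simplicial $\Q[G]$-modules is the full subcategory of objects with no negative homology. Undecorated tensor products are over $\Q$, with the diagonal action. Morphisms $\Sigma^i\Q[G]\to M$ correspond to elements of $H_i(M)$. If $G$ is free, then $I_G$ is a cofibrant module.

\paragraph{NP and satisfiability.} A complex is given by the list of all its simplices. Simple connectivity cannot be tested, so we treat it as a promise. Membership in NP means that there is a polynomial time verifier, with certificates of polynomial size, which is correct on all simply connected inputs. Our reductions produce only simply connected complexes.

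An instance $\phi$ of \emph{positive 1-in-3-satisfiability} is a list of triples of distinct variables, called clauses. It is \emph{satisfiable} if some assignment makes exactly one variable in each clause true. This problem is NP-complete~\cite{Schaefer}. We also use that a system of linear equations which has an integer solution has one of polynomial bit size~\cite[Chapter~5]{Schrijver}.

\section{Equivariant maps from a product of three spheres}\label{s:hopf}

Let $p\leq q<2p$, and put $Y=S^{2p-1}$ and $Z=S^{2q-1}$. We use Borel equivariant cohomology with integer coefficients, so $H^*_\T(\mathrm{pt})=\Z[x]$. We write $CA$ for the cone over $A$. Let $U_Z\in H^{2q}_\T(CZ,Z)$ be the Thom class of $\C^q$. Number the factors of $Y^r$ by $0,\dots,r-1$, and let $U_i\in H_\T^{2p}(CY^r,Y^r)$ be the pullback of the Thom class of $\C^p$ under the $i$th projection.

\begin{observation}\label{o:basis}
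For $r\leq 3$, the classes $x^{q-p}U_i$ form a basis of $H^{2q}_\T(CY^r,Y^r)$.
\end{observation}

\begin{proof}
Each $U_i$ restricts to $x^p$ on the cone. Hence $U_i-U_0$ is the coboundary of a class $z_i\in H^{2p-1}(Y^r/\T)$. Consider the bundle $Y^r/\T\to Y/\T=\C P^{p-1}$ given by the coordinate $0$. The classes $z_1,\dots,z_{r-1}$ restrict to the standard generators on its fibre $Y^{r-1}$. By the Leray--Hirsch theorem, the classes $x^{q-p}z_i$ form a basis of $H^{2q-1}(Y^r/\T)$. Now use the exact sequence $0\to H^{2q-1}(Y^r/\T)\to H^{2q}_\T(CY^r,Y^r)\to\Z x^q$.
\end{proof}

\begin{definition}[Degrees]\label{d:degree}
For $r\leq3$ and an equivariant map $f\colon Y^r\to Z$, the \emph{degrees} $d_i(f)\in\Z$ are defined by $f^*U_Z=\sum_id_i(f)\,x^{q-p}U_i$.
\end{definition}

The degrees are invariant under equivariant homotopy. Restricting to the cone shows that $\sum_i d_i(f)=1$. For $i=0,1,2$, let $\Delta_i\colon Y^2\to Y^3$ send $(y,y')$ to the triple with $y'$ in position $i$ and $y$ in the other two positions. By naturality, every $f\colon Y^3\to Z$ satisfies
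\begin{equation}\label{e:minor}
d_1(f\circ\Delta_i)=d_i(f).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:hopf}]
Let $f\colon Y^3\to Z$ have degrees $d_0,d_1,d_2$. Their sum is $1$, so it suffices to show that $d_1d_2$ is even. Put
\[
j=2(q-p),\qquad a=2p-q=q-j,\qquad \delta=\lfloor 2+\log_2q\rfloor .
\]
By~\eqref{e:pq} we have $j<p$ and $a>\delta$.

We perform the Hopf construction fibrewise over $P=\C P^j\subseteq Y/\T$. Let $L$ be the restriction to $P$ of the line bundle $(Y\times\C)/\T$, so that $c_1(L)=x$. Let $D$ and $S$ be the disc and sphere bundles of $L^{\oplus p}$. Let $D_+$ and $D_-$ be two copies of the disc bundle of $L^{\oplus q}$, glued along their sphere bundle $S'$, and let $Q=D_+\cup D_-$. The rule $[y_0,y_1,y_2]\mapsto[y_0,f(y_0,y_1,y_2)]$ defines a map $S\times_PS\to S'$ over $P$. Extend it radially to maps
\[
D\times_PS\to D_+\qquad\text{and}\qquad S\times_PD\to D_- .
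\]
Use these to attach $D\times_PD$ to $Q$, and call the resulting space $A$.

The group $H^*(A,Q)$ is a free module over $H^*(P)=\Z[x]/(x^{j+1})$ on the Thom class $V$ of $D\times_PD$, which has degree $4p$. Since $2q<4p$, the Thom class of $(D_\pm,S')$ extends uniquely to a class $U_\pm\in H^{2q}(A,D_\mp)$. The module $H^*(A,D_-)$ is free on $U_+$ and $V$. It injects into $H^*(A)$, because the projection to $P$ restricts to a homotopy equivalence on $D_-$. Its top degree is $4q$, with generator $x^jV$.

\begin{claim}\label{c:square}
$U_+^2=\pm d_1d_2\,x^jV$.
\end{claim}

\begin{proof}
Pull $U_+$ back to $(D\times_PD,S\times_PD)$ and then restrict it to $(D\times_PS,S\times_PS)$. The restriction is injective on cohomology because $S\to P$ has the section $[y_0]\mapsto[y_0,y_0]$. The second pair is the part of $(Y\times CY\times Y,Y^3)/\T$ over $P$, and the class obtained on it is the image of $f^*U_Z$. On this pair $U_0$ and $U_2$ vanish, since the corresponding projections to $Y$ extend over $Y\times CY\times Y$. Thus $U_+$ pulls back to $d_1x^{q-p}$ times the Thom class of the first factor $D$.

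In the same way, $U_-$ pulls back to $d_2x^{q-p}$ times the Thom class of the second factor. Therefore $U_+U_-=d_1d_2x^jV$ in $H^{4q}(A,Q)$. Finally, $H^{2q}(P)=0$, so $H^{2q}(A)\cong H^{2q}(Q)\cong\Z$. Both $U_+$ and $U_-$ generate this group, and so they agree up to sign.
\end{proof}

The group $K(A,D_-)$ is a free module over $K(P)=\Z[t]/(t^{j+1})$, where $t=L-1$. It has a basis $u,v$, where $v$ is the Thom class of $D\times_PD$ and $u$ extends the Thom class of $(D_+,S')$. We identify $K(P)$ with its image under $\ch$, so $t=e^x-1$. Then
\[
\ch v=\tau(x)^{2p}V,\qquad \ch u=\tau(x)^q\bigl(U_++\gamma(x)V\bigr)
\]
for some $\gamma(x)=\sum_{i=0}^j\gamma_ix^i$ with rational coefficients. The class $\ch u$ is $U_+$ plus terms of higher degree, and $4q$ is the top degree. Hence $\ch(u^2)=U_+^2$, and Claim~\ref{c:square} gives
\begin{equation}\label{e:usquare}
u^2=\pm d_1d_2\,t^jv .
\end{equation}

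Put $\rho_\ell=1+L+\dots+L^{\ell-1}=\ell\,\tau(\ell x)/\tau(x)$. We have
\[
\ch\psi^\ell u=\tau(\ell x)^q\bigl(\ell^qU_++\ell^{2p}\gamma(\ell x)V\bigr).
\]
Therefore $\psi^\ell u=\rho_\ell^q\,u+g_\ell\, v$, where $g_\ell\in K(P)$ is given by
\begin{equation}\label{e:g}
g_\ell=\ell^q\,\frac{\tau(\ell x)^q}{\tau(x)^{2p}}\,\sum_{i=0}^j(\ell^{a+i}-1)\gamma_ix^i .
\end{equation}

\begin{claim}\label{c:even}
The coefficient of $t^j$ in $g_2$ is even.
\end{claim}

\begin{proof}
Let $\Lambda$ be the subring of $\Q[x]/(x^{j+1})$ generated by $\Z_{(2)}$ and $x/2$. The exponent of $2$ in $(i+1)!$ is at most $i$. Hence $\tau(\ell x)$ belongs to $\Lambda$, and it is a unit there because its constant term is $1$. As $t/2=\tau(x)\cdot x/2$, the powers $(t/2)^i$ with $0\leq i\leq j$ form a $\Z_{(2)}$-basis of $\Lambda$. In particular, $K(P)\subseteq\Lambda$.

The ring $\Lambda$ is graded, so~\eqref{e:g} with $\ell=3$ shows that $(3^{a+i}-1)\gamma_ix^i\in\Lambda$ for every $i$. The exponent of $2$ in $3^n-1$ exceeds the exponent of $2$ in $n$ by at most $2$. As $1\leq a+i\leq q$, we get $\gamma_ix^i\in2^{-\delta}\Lambda$. Now~\eqref{e:g} with $\ell=2$ gives $g_2\in2^{q-\delta}\Lambda$. Thus the coefficient of $t^j$ in $g_2$ is divisible by $2^{q-\delta-j}=2^{a-\delta}$, and $a>\delta$.
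\end{proof}

Since $\psi^2u\equiv u^2\pmod2$, equation~\eqref{e:usquare} and Claim~\ref{c:even} show that $d_1d_2$ is even.
\end{proof}

\section{NP-hardness of LS category}\label{s:hard}

We first relate the category of a Thom space to equivariant maps. Then we build the gadgets.

\subsection{Thom spaces}

Let $E\to B$ be a principal $\T$-bundle over a compact polyhedron, and let $D\to B$ be a PL $2$-disc bundle with the same Euler class. Let $X=D\cup C(\partial D)$ be its Thom space, where $\partial D$ is the boundary circle bundle. Up to homotopy, $X$ has one vertex and one cell of dimension $i+2$ for each $i$-cell of $B$. Hence $X$ is simply connected.

Part (i) of the next lemma is a PL version of a known bound on the category of a mapping cone by the sectional category; compare~\cite{GV}.

\begin{lemma}\label{l:thom}
\leavevmode
\begin{enumerate}[(i)]
\item If there is an equivariant map $E\to S^{2p-1}$, then $\plgcat(X)\leq p+1$.
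\item If $\cat(X)\leq q$, then there is an equivariant map $E\to S^{2q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bundle is trivial over the open set where the $i$th coordinate of the map is nonzero. After a fine subdivision, $B$ is therefore a union of subpolyhedra $B_1,\dots,B_p$ over each of which $D$ is a product $B_i\times D^2$. Fix $z\in\partial D^2$ and put
\[
X_i=(B_i\times D^2)\cup C(B_i\times\{z\})\subseteq X .
\]
As $D^2$ collapses to $z$, the polyhedron $X_i$ collapses to a cone, and so it is PL collapsible. The polyhedra $X_1,\dots,X_p$ and the cone $C(\partial D)$ cover $X$.

(ii) The Thom class in $H^2(X;\Z)$ restricts to the Euler class on $D\simeq B$. Thus $E$ is the pullback of a $\T$-bundle over $X$. This bundle is trivial over every set which is contractible in $X$. Hence $B$ has an open cover $O_1,\dots,O_q$ with equivariant maps $h_i\colon E|_{O_i}\to\T$. If $(\lambda_i)$ is a subordinate partition of unity, then $(\sqrt{\lambda_1}h_1,\dots,\sqrt{\lambda_q}h_q)$ is the required map.
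\end{proof}

\subsection{The construction}

Fix $p$ and $q$ satisfying~\eqref{e:pq}, and let $Y=S^{2p-1}$ and $Z=S^{2q-1}$ as before.

\begin{definition}[The spaces $E_\phi$ and $X_\phi$]
Let $\phi$ be an instance of positive 1-in-3-satisfiability. Take a copy of $Y^2$ for each variable and a copy of $Y^3$ for each clause. Whenever a variable occupies position $i\in\{0,1,2\}$ of a clause, join their copies by the mapping cylinder of $\Delta_i\colon Y^2\to Y^3$. The result is a free $\T$-space $E_\phi$. We let $X_\phi$ be the Thom space of the bundle $E_\phi\to E_\phi/\T$, in the triangulated model described next.
\end{definition}

The existence of an equivariant map to a sphere depends only on the homotopy type of the base together with the Euler class. We may thus replace the base by a homotopy equivalent polyhedron. Let $B_{\rm var}$ be a triangulation of $Y^2/\T$. Let $B_{\rm cl}$ be the simplicial mapping cylinder of a simplicial approximation of the map
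\[
\Delta_0\sqcup\Delta_1\sqcup\Delta_2\colon B_{\rm var}\sqcup B_{\rm var}\sqcup B_{\rm var}\to Y^3/\T .
\]
Choose PL disc bundles $D_{\rm var}$ and $D_{\rm cl}$ over these polyhedra with the given Euler classes. Choose also oriented isomorphisms of $D_{\rm var}$ with the parts of $D_{\rm cl}$ over the three disjoint ends. Triangulate so that these isomorphisms are simplicial, the boundary bundles are subcomplexes, and the union of the three ends is a full subcomplex.

All of this is independent of $\phi$. The complex $X_\phi$ is obtained by gluing one copy of $D_{\rm cl}$ for each clause to one copy of $D_{\rm var}$ for each variable, and coning off the boundary bundle. (The pieces of the base are simply connected, so the Euler class is determined by its restrictions to them.) This takes polynomial time. The dimension of $X_\phi$ is at most $\dim(Y^3/\T)+2=6p-2$.

\begin{lemma}\label{l:reduction}
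If $\phi$ is satisfiable, then $\plgcat(X_\phi)\leq p+1$. Otherwise $\cat(X_\phi)>q$.
\end{lemma}

\begin{proof}
Suppose that we have a satisfying assignment. On the copy of $Y^2$ belonging to a variable, send $(y,y')$ to $y'$ if the variable is true, and to $y$ if it is false. On the copy of $Y^3$ belonging to a clause, project to the position of its true variable. These maps commute with the maps $\Delta_i$, so they define an equivariant map $E_\phi\to Y$. Lemma~\ref{l:thom}(i) applies.

Now suppose that $\cat(X_\phi)\leq q$. Lemma~\ref{l:thom}(ii) gives an equivariant map $E_\phi\to Z$. Declare a variable true if the restriction $g$ of this map to its copy of $Y^2$ has $d_1(g)$ odd. Let $f$ be the restriction to the copy of $Y^3$ of a clause which has this variable in position $i$. The mapping cylinder gives an equivariant homotopy between $g$ and $f\circ\Delta_i$. Hence $d_1(g)=d_i(f)$ by~\eqref{e:minor}. By Proposition~\ref{p:hopf}, each clause has exactly one true variable.
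\end{proof}

\subsection{The final reduction}

\begin{proof}[Proof of Theorem~\ref{t:hard}]
We apply Lemma~\ref{l:reduction} with $p=k-1$, so that $6p-2=6k-8$. For the first statement take $q=k$. Then~\eqref{e:pq} says that $k>3$ and $k-4>\log_2k$, which holds for $k\geq7$. For the second statement take $q=\lfloor3k/2\rfloor-2$. Then $p\leq q$ and $2q\leq3k-4<3p$. In addition, $2p-q\geq k/2>2+\log_2(3k/2)$ for $k\geq13$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:manifolds}]
Let $X$ be simply connected and of dimension at most $n=6k-8$. Embed it linearly in $\R^{2n+1}$ with its vertices on the moment curve. Take an arrangement of polynomially many hyperplanes in which every simplex of $X$, as well as a large cube around $X$, is a union of cells. Three barycentric subdivisions give a triangulated regular neighbourhood $N$ of $X$. Let $M$ be the double of $N$. For fixed $k$ it is constructed in polynomial time. Since $X$ has codimension at least $2$, the boundary of $N$ is connected, and so $M$ is a closed simply connected PL manifold. We show that
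\[
\cat(X)\leq\cat(M)\leq\cat(X)+1 .
\]

The first inequality holds because the folding map $r\colon M\to N$ is a retraction and $N\simeq X$. For the second, let $O_1,\dots,O_m$ be an open cover of $N$ by sets contractible in $N$. Let $N_1,N_2$ be open collar neighbourhoods of the two halves of $M$. The inclusion of $N_h$ into $M$ factors through $r$ up to homotopy. Hence each set $N_h\cap r^{-1}(O_i)$ is contractible in $M$.

Now we use the standard proof of the product inequality. Take partitions of unity $(\alpha_h)$ and $(\beta_i)$ subordinate to the covers $(N_h)$ and $(r^{-1}(O_i))$. For nonempty index sets $H$ and $I$, consider the open set where all products $\alpha_h\beta_i$ with $(h,i)\in H\times I$ are positive and exceed all the other products. These sets cover $M$ and are contractible in $M$. Those with the same value of $|H|+|I|$ are disjoint, and there are $m+1$ such values. Thus $\cat(M)\leq m+1$.

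By Theorem~\ref{t:hard}, for $k\geq13$ it is NP-hard to distinguish $\cat(M)\leq k+1$ from $\cat(M)\geq\lfloor3k/2\rfloor-1$. It remains to take $k$ large.
\end{proof}

\section{Membership in NP}\label{s:np}

In this section we prove Theorem~\ref{t:np}. If $k>d$, the answer is yes. If $k=1$, it suffices to compute the integral homology of $X$. We therefore assume that $2\leq k\leq d$.

We express the existence of a section of the Ganea fibration by a system of Diophantine equations. The system consists of a bounded number of blocks, each of which is linear once the preceding blocks are solved. The main point is that every block after the first is solvable over $\Q$, whichever solution of the preceding blocks was chosen. This will allow us to replace any solution by a small one.

\subsection{An extension of simplicial groups}

Order the vertices of $X$ and contract a spanning tree. This gives a simplicial set $B\simeq X$ with one vertex. Let $T\subseteq B^k$ be the fat wedge. We replace this inclusion by a surjection $T'\to B^k$ as follows.

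The \emph{spine} of a simplex is the path through its vertices in increasing order. Each edge $(b_1,\dots,b_k)$ of $B^k$ is the edge from the first to the last vertex of a $k$-simplex whose spine consists of the edges $(*,\dots,b_i,\dots,*)$. These lie in $T$, and we attach a new $k$-simplex to $T$ along this spine. After that, every edge of $B^k$ has a preimage. Next, for each nondegenerate simplex of $B^k$ of dimension at least $2$, we attach a new simplex of the same dimension along a lift of its spine. The result $T'$ has one vertex and polynomial size, it maps onto $B^k$, and $T\to T'$ is a weak equivalence.

Put $G=GB$, $\Pi=G(B^k)$ and $\cK=GT'$. These groups are connected, because $B$, $B^k$ and $T$ are simply connected. Let $N$ be the kernel of the surjection $\cK\to\Pi$. The diagonal embeds $G$ in $\Pi$; let $\cG\subseteq\cK$ be its preimage. We obtain an extension
\begin{equation}\label{e:ext}
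1\to N\to\cG\to G\to1
\end{equation}
of degreewise free simplicial groups. On classifying spaces it is the Ganea fibration $E_k\to X$. Therefore $N$ is connected, and
\begin{equation}\label{e:criterion}
\cat(X)\leq k\quad\Longleftrightarrow\quad\cG\to G\text{ has a section.}
\end{equation}
Here and below, a section is required to be a simplicial homomorphism.

\subsection{The higher obstructions vanish rationally}

Let $W=N_{\rm ab}\otimes\Q$ and $L_r=(\Gamma_rN/\Gamma_{r+1}N)\otimes\Q\subseteq W^{\otimes r}$. These are $G$-modules. Let $\cG_r$ be the extension of $G$ obtained from $\cG/\Gamma_{r+1}N$ by replacing its kernel $N/\Gamma_{r+1}N$ with the Malcev completion. Then $\cG_r\to\cG_{r-1}$ is surjective with kernel $L_r$.

\begin{theorem}\label{t:torsion}
For $r\geq2$, every section $s\colon G\to\cG_{r-1}$ lifts to a section $G\to\cG_r$.
\end{theorem}

\begin{proof}
A weak equivalence of degreewise free simplicial groups induces a weak equivalence of abelianizations, since these compute the homology of the classifying spaces. It therefore induces weak equivalences on their rational tensor powers and Lie powers. Consequently, a trivial fibration from a free simplicial group onto $\cG$ induces trivial fibrations onto all the $\cG_r$, through which $s$ lifts. So in this proof we may assume that $\cG$ is free.

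Let $J\in\cD(G)$ be the cone of the augmentation $\Q[G]\to\Q$, and let $e\colon\Q\to J$ be the canonical morphism. An \emph{insertion} is a morphism $J^{\otimes(n-1)}\to J^{\otimes n}$ which is $e$ in one position and the identity in the others. We will show that the obstruction to lifting $s$ factors through an insertion. This forces it to be a symmetric tensor, while it is also a Lie element.

\begin{claim}\label{c:symmetric}
An insertion is unchanged by composition with any permutation of the factors of $J^{\otimes n}$.
\end{claim}

\begin{proof}
The morphism $e\otimes1-1\otimes e\colon J\to J\otimes J$ vanishes when precomposed with $e$. Hence it factors through $\Sigma\Q[G]$. But $J=\Sigma I_G$, so $H_1(J\otimes J)=0$. Thus $e\otimes1=1\otimes e$. It follows that an insertion is fixed by the transposition of its distinguished position with any other position. These transpositions generate the symmetric group.
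\end{proof}

Let $\fn$ be the kernel of $\Q[\cG]\to\Q[G]$.

\begin{claim}\label{c:cell}
There are a simplicial vector space $V$ and a module map $\partial\colon I_\cG\to M:=\Q[\cG]\otimes V$ with the following property. Define $\beta\colon W\to M/\fn M$ by $n\mapsto\partial(n-1)$. Then there is an isomorphism $W\cong\Sigma^{-2}J^{\otimes k}$ in $\cD(G)$ under which the fibre of $\beta$ is the morphism $\Sigma^{-2}J^{\otimes(k-1)}\to\Sigma^{-2}J^{\otimes k}$ given by an insertion.
\end{claim}

\begin{proof}
Let $F'\subseteq F$ be the fibres of $E_{k-1}\subseteq E_k$. As $G$-spaces, they are the joins of $k-1$ and $k$ copies of $G$. Suspended reduced chains turn joins into tensor products. Hence $\widetilde C_*(F')\to\widetilde C_*(F)$ is $\Sigma^{-1}$ of an insertion $J^{\otimes(k-1)}\to J^{\otimes k}$.

Let $V$ be $\widetilde C_*(F')$ with the action forgotten. Let $\widehat E_k\to E_k$ be the universal principal $\cG$-bundle, and let $\widehat E_{k-1}$ be its part over $E_{k-1}$. We have $E_k\simeq E_{k-1}\cup CF'$, and the bundle is trivial over the cone. By excision, $C_*(\widehat E_k,\widehat E_{k-1})\cong\Sigma M$ in $\cD(\cG)$. This gives a morphism
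\[
\theta\colon\Q\cong C_*(\widehat E_k)\to\Sigma M .
\]
Since $H_0(\Sigma M)=0$, it factors through the connecting morphism $\Q\to\Sigma I_\cG$. Since $I_\cG$ is cofibrant, the second factor is $\Sigma\partial$ for a module map $\partial$.

Now take derived $N$-coinvariants. Then $\theta$ becomes $C_*(F)\to C_*(F,F')$, and $C_*(F)$ is the cone of $(I_\cG)_N\to\Q[G]$. By~\eqref{e:crowell}, its reduced part $\widetilde C_*(F)$ is $\Sigma W$, and the morphism $\widetilde C_*(F)\to C_*(F,F')$ is $\Sigma\beta$ up to sign. The fibre of this morphism is $\widetilde C_*(F')\to\widetilde C_*(F)$.
\end{proof}

The group $1+I_N/I_N^{i+1}$ is nilpotent and uniquely divisible. Hence the map from $\cG$ to the units of $\Q[\cG]/\fn^{i+1}$ extends to $\cG_i$, for every $i$. In particular, $M_r:=M/\fn^rM$ is a $\cG_{r-1}$-module. We regard it as a $G$-module via $s$. Since $M$ is degreewise free over $\Q[N]$, multiplication gives an inclusion of $G$-modules
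\[
\iota\colon W^{\otimes(r-1)}\otimes M/\fn M\;\cong\;\fn^{r-1}M/\fn^rM\;\subseteq\; M_r .
\]

\begin{claim}\label{c:split}
The morphism $\iota$ has a left inverse in $\cD(G)$.
\end{claim}

\begin{proof}
Put $R=\Q[N]/I_N^r$. The ring $\Q[\cG]/\fn^r$ is graded by $G$, its component of degree $1\in G$ is $R$, and $s(g)$ is a unit of degree $g$. Thus it equals $\bigoplus_{g}s(g)R$. It follows that $M_r\cong\Q[G]\otimes R\otimes V$, with $G$ acting on the first factor only, and that $\iota$ is induced by the inclusion $I_N^{r-1}/I_N^r\subseteq R$. As we work over a field, it suffices to show that this inclusion is injective on homotopy groups.

This property is invariant under weak equivalences of degreewise free simplicial groups, by the first paragraph of the proof. The classifying space of $N$ is $F$, which is a join of $k\geq2$ connected spaces, and hence a suspension. So we may replace $N$ by Milnor's free group on a pointed simplicial set. For this group, sending each generator $y$ to $1+y$ is a simplicial isomorphism $R\cong\bigoplus_{i<r}W^{\otimes i}$, and our inclusion is that of the last summand.
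\end{proof}

Let $1\to L_r\to\widehat G\to G\to1$ be the pullback of $\cG_r\to\cG_{r-1}$ along $s$. We must show that it has a section. The sequence~\eqref{e:crowell} for this extension is
\begin{equation}\label{e:obstruction}
0\to L_r\to(I_{\widehat G})_{L_r}\to I_G\to0 .
\end{equation}
Let $o\colon I_G\to\Sigma L_r$ be its connecting morphism. It suffices to prove that $o=0$. Indeed, since $I_G$ is cofibrant, \eqref{e:obstruction} then splits as a sequence of simplicial modules. A splitting gives a crossed homomorphism $\widehat G\to L_r$ which is the identity on $L_r$, and its kernel maps isomorphically onto $G$.

We have $\partial(\fn^{r+1})\subseteq\fn^rM$. Hence $g\mapsto\partial(g-1)$ is a crossed homomorphism $\widehat G\to M_r$, that is, a module map $(I_{\widehat G})_{L_r}\to M_r$. Its restriction to $L_r$ is the composite
\[
L_r\subseteq W^{\otimes r}\xrightarrow{\,1\otimes\beta\,}W^{\otimes(r-1)}\otimes M/\fn M\xrightarrow{\ \iota\ }M_r ,
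\]
because $\partial\bigl((n_1-1)\cdots(n_r-1)\bigr)=(n_1-1)\cdots(n_{r-1}-1)\,\partial(n_r-1)$. This composite extends over the middle term of~\eqref{e:obstruction}, and so it annihilates $o$.

Let $o'\colon I_G\to\Sigma W^{\otimes r}$ be the image of $o$. By Claim~\ref{c:split}, already $1\otimes\beta$ annihilates $o'$. By Claim~\ref{c:cell}, under the isomorphism $W^{\otimes r}\cong\Sigma^{-2r}J^{\otimes kr}$, the morphism $o'$ factors through a shift of an insertion. A permutation of the $r$ factors $W$ acts as a permutation of the $kr$ factors $J$. No sign appears, because the shift $\Sigma^{-2}$ is even. By Claim~\ref{c:symmetric}, every such permutation fixes $o'$.

The sum of these permutations annihilates $L_r$, as $r\geq2$. Thus $r!\,o'=0$, and so $o'=0$. Finally, the Dynkin idempotent makes $L_r$ a direct summand of the $G$-module $W^{\otimes r}$. Hence $o=0$.
\end{proof}

\subsection{The equations}

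The group $N$ need not be finitely generated in each degree, so we truncate it. Put $c=2^{d+1}$ and
\[
\bar\cK=\cK/\Gamma_{c+1}\cK,\qquad N'=N\cap\Gamma_{c+1}\cK,\qquad\bar N=N/N',\qquad\bar\cG=\cG/N' .
\]
The group $N'$ is the kernel of the surjection $\Gamma_{c+1}\cK\to\Gamma_{c+1}\Pi$. It is $d$-connected by Theorem~\ref{t:curtis}. By~\eqref{e:criterion}, we have $\cat(X)\leq k$ if and only if $\bar\cG\to G$ has a section. Such a section is the same as a lift of $G\to\Pi/\Gamma_{c+1}\Pi$ to $\bar\cK$.

\paragraph{Coordinates.} Fix a simplicial degree $n$. The surjection $\cK_n\to\Pi_n$ sends each generator to a generator or to $1$. Let $S$ consist of one generator of $\cK_n$ over each generator of $\Pi_n$. Divide each remaining generator by the element of $S$ with the same image, if there is one, and call the resulting set $S'$. Then $S\sqcup S'$ is a basis of $\cK_n$, and $N_n$ is the normal closure of $S'$.

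The Magnus expansion $z\mapsto1+z$ embeds $\bar\cK_n$ in the units of the free associative $\Q$-algebra on $S\sqcup S'$, truncated above length $c$. This algebra is $\Q[\cK_n]/I_{\cK_n}^{c+1}$, so faces and degeneracies act on it. They preserve the ideal $\fm$ generated by $S'$. The \emph{level} of a monomial or of an iterated commutator is its number of letters from $S'$. Thus $\fm^r$ is spanned by the monomials of level at least $r$. From now on, basic commutators are taken in $S\sqcup S'$ and have length at most $c$.

\begin{observation}\label{o:coordinates}
We have $\bar N_n\cap(1+\fm^r)=\Gamma_r\bar N_n$. The basic commutators of level $r$ form a basis of the abelian group $\Gamma_r\bar N_n/\Gamma_{r+1}\bar N_n$.
\end{observation}

\begin{proof}
A commutator of level at least $r$ lies in $\Gamma_r\bar N_n$, and $\Gamma_r\bar N_n\subseteq1+\fm^r$. Conversely, let $1\neq g\in\bar N_n\cap(1+\fm^r)$. The shortest terms of $g-1$ form an integer combination of basic Lie brackets, and all of these have level at least $r$. Dividing $g$ by the corresponding commutators increases the length of the shortest terms. By repeating this, we write $g$ as a product of powers of basic commutators of level at least $r$. Those of level $r$ are independent modulo $1+\fm^{r+1}$, since their shortest terms are distinct basic Lie brackets.
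\end{proof}

Define $\bar L_r$ and $\bar\cG_r$ from $\bar N$ and $\bar\cG$ in the same way as $L_r$ and $\cG_r$ were defined from $N$ and $\cG$.

\begin{lemma}\label{l:truncated}
For $r\geq2$, every section $G\to\bar\cG_{r-1}$ lifts to a section $G\to\bar\cG_r$.
\end{lemma}

\begin{proof}
We show that the kernel of the surjection $L_i\to\bar L_i$ is $c$-connected for every $i$. Then the same holds for the kernel of $\cG_{r-1}\to\bar\cG_{r-1}$. So we can lift the given section to $\cG_{r-1}$, apply Theorem~\ref{t:torsion}, and project to $\bar\cG_r$.

In each degree, $W$ is the free $\Q[\Pi]$-module on $S'$. Put $F^lW=I_\Pi^{l-1}W$ for $l\geq1$, and give $W^{\otimes i}$ the product filtration. By induction, $F^lW$ is degreewise free and $F^{l+1}W=I_\Pi\otimes_{\Q[\Pi]}F^lW$. Both $W$ and $I_\Pi$ are connected. The K\"unneth spectral sequence~\cite[II.6]{Quillen} therefore shows that $F^lW$ is $(l-1)$-connected, and then so is $F^lW/F^{l+1}W$. The space $F^{c+1}(W^{\otimes i})$ has a finite filtration whose quotients are tensor products of spaces of these two kinds, with indices $l$ adding up to at least $c+1$. Hence it is $c$-connected.

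Consider the map $\mu\colon W^{\otimes i}\to\fm^i/\fm^{i+1}$ given by $n_1\otimes\dots\otimes n_i\mapsto(n_1-1)\cdots(n_i-1)$. It sends $F^l$ to monomials of length at least $l$. The elements $(z_1-1)\cdots(z_{l-1}-1)\,z'$, with $z_1,\dots,z_{l-1}\in S$ and $z'\in S'$, form a basis of $F^lW/F^{l+1}W$. The shortest term in the expansion of such an element is the Lie bracket $[z_1,[z_2,\dots,[z_{l-1},z']\dots]]$. By Lazard's elimination theorem~\cite{Reutenauer}, these brackets freely generate a subalgebra of the free associative algebra. So $\mu$ is injective on $F^l/F^{l+1}$, modulo longer monomials, for $l\leq c$. Its kernel is therefore exactly $F^{c+1}(W^{\otimes i})$.

By Observation~\ref{o:coordinates}, $\bar L_i$ embeds in $\fm^i/\fm^{i+1}$. Hence the kernel of $L_i\to\bar L_i$ is $L_i\cap F^{c+1}(W^{\otimes i})$. The Dynkin idempotent makes it a retract of $F^{c+1}(W^{\otimes i})$, and so it is $c$-connected.
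\end{proof}

\begin{proposition}\label{p:system}
For fixed $d$, one can compute from $X$ and $k$ in polynomial time a system
\begin{equation}\label{e:system}
A_ry_r=R_r(y_1,\dots,y_{r-1}),\qquad r=1,\dots,c,
\end{equation}
in vectors of unknowns $y_1,\dots,y_c$, with the following properties.
\begin{enumerate}[(i)]
\item Each $A_r$ is an integer matrix, and $c!\,R_r$ is a vector of integer polynomials of degree at most $c$.
\item The system has an integer solution if and only if $\cat(X)\leq k$.
\item If $r\geq2$ and $y_1,\dots,y_{r-1}$ is an integer solution of the first $r-1$ blocks, then the $r$th block has a rational solution $y_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The diagonal sends each generator $b$ of $G_n$ to a generator of $\Pi_n$. Let $\tilde b\in S$ be the preimage of the latter. A section of $\bar\cG\to G$ is given by the images $g_b\tilde b\in\bar\cK_n$ of the generators $b$ of degree $n<d$, where $g_b\in\bar N_n$. These images must be compatible with the faces and degeneracies between these degrees. Each compatibility condition is an equation between two words of bounded length.

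By Observation~\ref{o:coordinates}, $g_b$ is uniquely a product $\prod_ww^{y_{b,w}}$ with integer exponents. Here $w$ runs through the basic commutators of positive level, in a fixed order of nondecreasing level. Let $y_r$ consist of the exponents $y_{b,w}$ with $w$ of level $r$. Expand each equation in the truncated algebra, using $w^y=\sum_l\binom yl(w-1)^l$. The coefficients of the monomials of level $0$ agree automatically. The $r$th block equates the coefficients of the monomials of level $r$.

Each coefficient is an integer combination of products $\prod\binom{\pm y}{l}$ with $\sum l\leq c$. So it has degree at most $c$, and its denominators divide $c!$. As $c$ is fixed, there are polynomially many unknowns, monomials and terms, and the expansion takes polynomial time.

Modulo $\fm^{r+1}$, the commutators of level greater than $r$ equal $1$, and a commutator $w$ of level $r$ satisfies $w^y=1+y(w-1)$. Any factor multiplying $w-1$, or its image under a face or a degeneracy, matters only modulo $\fm$, where it is a constant. Thus the $r$th block has the form~\eqref{e:system}. This proves (i) and (ii).

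By Observation~\ref{o:coordinates}, an integer solution of the first $r-1$ blocks defines a section $G\to\bar\cG/\Gamma_r\bar N$, and hence a section $G\to\bar\cG_{r-1}$. It lifts to $\bar\cG_r$ by Lemma~\ref{l:truncated}. The commutators of level $r$ form a basis of the kernel $\bar L_r$. So the lift is described by the same $y_1,\dots,y_{r-1}$ and by rational exponents $y_r$. Expanding its compatibility conditions modulo $\fm^{r+1}$ shows that $y_r$ solves the $r$th block. This proves (iii).
\end{proof}

\subsection{The certificate}

\begin{proof}[Proof of Theorem~\ref{t:np}]
The certificate is an integer solution of~\eqref{e:system}. Suppose that $y_1,\dots,y_c$ is such a solution. We have to find one of polynomial bit size.

Let $h_r$ be the order of the torsion subgroup of the cokernel of $A_r$. It divides a nonzero minor of $A_r$ (or it equals $1$), so it has polynomial bit size. Define moduli by
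\[
m_c=1,\qquad m_{r-1}=c!\,h_r\,m_r .
\]
They also have polynomial bit size. We construct integer vectors $y'_1,y_2',\dots$ of polynomial bit size, solving the successive blocks, such that $y'_r\equiv y_r\pmod{m_r}$.

Suppose that $y'_1,\dots,y'_{r-1}$ have been constructed, and put
\[
\Delta=R_r(y'_1,\dots,y'_{r-1})-R_r(y_1,\dots,y_{r-1}) .
\]
If $r=1$, then $\Delta=0$. If $r\geq2$, the arguments are congruent modulo $c!\,h_rm_r$. By Proposition~\ref{p:system}(i), we then have $\Delta=h_rm_rw$ for an integer vector $w$. By Proposition~\ref{p:system}(iii), $w$ lies in the rational span of the columns of $A_r$. So $w$ is a torsion element of the cokernel, and $h_rw$ lies in the integer span. In both cases $\Delta=m_rA_rz$ for an integer vector $z$. Therefore the conditions
\[
A_ry'_r=R_r(y'_1,\dots,y'_{r-1}),\qquad y'_r\equiv y_r\pmod{m_r}
\]
have the integer solution $y_r+m_rz$.

After reducing $y_r$ modulo $m_r$, these conditions form a linear Diophantine system of polynomial bit size. Hence they have a solution $y'_r$ of polynomial bit size. There are only $c$ steps, and $c$ depends only on $d$. So the whole solution $y'_1,\dots,y'_c$ has polynomial bit size, and it can be checked in polynomial time.
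\end{proof}

\end{document}
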